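\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{sub}[lemma]{}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\HH}{{\mathbb H}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\kc}{{\mathcal C}}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\kf}{{\mathcal F}}
\newcommand{\kk}{{\mathcal K}}
\newcommand{\kl}{{\mathcal L}}
\newcommand{\kn}{{\mathcal N}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\bku}{{\boldsymbol{\mathcal U}}}
\newcommand{\tM}{{\widetilde M}}
\newcommand{\tN}{{\widetilde N}}
\newcommand{\tU}{{\widetilde U}}
\newcommand{\tY}{{\widetilde Y}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\GL}{GL}

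\begin{document}
\title[A Lefschetz Theorem for Sheaves on Curves]{A Lefschetz Theorem for the Moduli Schemes of Sheaves supported on Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the topology of the Simpson spaces $M=M_{dm+\chi}(\P_n)$ for arbitrary multiplicity $d$. All of them are simply connected. For coprime $d$ and $\chi$ we prove a Lefschetz theorem: the dense open set of sheaves which avoid a linear subspace of codimension $3$ has the homotopy and cohomology groups of the smooth variety $M_{dm+\chi}(\P_2)$, in a range which tends to infinity with $d$. On $\P_3$ the range is linear in $d$. For $d\ge 6$ on $\P_3$, and for $d\ge22$ on every $\P_n$, $n\ge3$, we deduce that the first five integral cohomology groups of $M$ are $\Z,0,\Z^2,0,\Z^7$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M_{dm+\chi}(\P_n)$ be C.~Simpson's moduli space \cite{Sim} of semi-stable sheaves with Hilbert polynomial $dm+\chi$. For $n=2$ it is irreducible, and it is smooth if $d$ and $\chi$ are coprime, by J.~Le Potier \cite{LP1}. In that case its cohomology in low degrees is known by the work of E.~Markman \cite{Mar}, Y.~Yuan \cite{Yu}, and W.~Pi and J.~Shen \cite{PS}.

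For $n\ge3$ the spaces are in general reducible and singular. H.~G.~Freiermuth and G.~Trautmann \cite{FT} found the two components of $M_{3m+1}(\P_3)$ and obtained its Betti numbers from those of the components and their intersection. The space $M_{4m+1}(\P_3)$ has three components, see \cite{CCM}, \cite{Mai}, and the polynomials $dm$ with $d\le4$ are treated in \cite{JMT}. These results rest on a classification of the sheaves. No such classification can be expected for large $d$, because every smooth connected curve of degree $d$ occurs as a support.

We show here that a good part of the topology can nevertheless be determined for all $d$, without knowing the components. It is governed by the sheaves on a single plane.

Fix a plane $\Pi\subset\P_n$ and a linear subspace $\Lambda$ of codimension $3$ disjoint from it. In $M=M_{dm+\chi}(\P_n)$ we consider
\[
N\subset Y\subset U\subset M .
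\]
Here $N=M_{dm+\chi}(\Pi)$, the closed set $Y$ consists of the sheaves supported set-theoretically in $\Pi$, and $U$ consists of the sheaves whose support does not meet $\Lambda$. The open set $U$ is dense in every component of $M$, and its translates under $\GL_{n+1}$ cover $M$. In particular, every singularity of $M$ occurs in $U$. For a curve $\gamma\in|\ko_\Pi(d)|$ let $N_\gamma\subset Y_\gamma$ be the sets of sheaves in $N$ and $Y$ with support cycle $\gamma$. Finally put
\[
\nu=\begin{cases} d-1&\text{if } n=3,\\
\min\{k\ge0\ |\ k(k+1)\ge d-1\}&\text{if } n>3.\end{cases}
\]
The results of the paper are collected in the next statement.

\begin{theorem}\label{main}
Let $n\ge3$, $d\ge1$ and $M=M_{dm+\chi}(\P_n)$.
\begin{itemize}\itemsep3pt
\item[(1)] $M$ is simply connected, for every $\chi$.
\end{itemize}
Let now $d$ and $\chi$ be coprime.
\begin{itemize}\itemsep3pt
\item[(2)] For $i<\nu$ we have $\pi_i(U,N)=0$ and $H^i(U,\Z)\cong H^i(N,\Z)$.
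\item[(3)] In degrees $<\nu$ the cohomology of $U$ is torsion free, even, and generated by tautological classes. For $2j<\nu$ the Betti number $b_{2j}(U)$ is the coefficient of $q^j$ in
\[
\frac1{(1-q)^2}\prod_{k\ge2}\frac1{(1-q^k)^3}=1+2q+6q^2+13q^3+\dots
\]
\item[(4)] For every plane curve $\gamma$ of degree $d$, reduced or not, $Y_\gamma$ is connected and $H^i(Y_\gamma,N_\gamma;\Z)=0$ for $i<\nu$.
\item[(5)] If $n=3$ and $d\ge6$, or if $d\ge22$, the cohomology of $M$ begins with
\[
\begin{array}{|c||c|c|c|c|c|}\hline
i&0&1&2&3&4\\ \hline
H^i(M,\Z)&\Z&0&\Z^2&0&\Z^7\\ \hline
\end{array}
\]
and in these degrees it is generated over $\Q$ by tautological classes.
\end{itemize}
\end{theorem}

Some bound on $d$ is necessary in (5), since $b_4=6$ for $M_{3m+1}(\P_3)$ by \cite{FT}. One may expect that every Betti number of $M_{dm+\chi}(\P_3)$ becomes constant for large $d$. We do not prove this: beyond degree $4$ our results concern $U$ only.

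The proof uses the $\C^\ast$-action which projects from $\Lambda$ to $\Pi$. Such degenerations are familiar from H.~B.~Lawson's work on Chow varieties \cite{Law} and from the theory of Higgs bundles. The description of the fixed points and their Bia{\l}ynicki-Birula cones in section 3 follows the one for Higgs bundles, see \cite{Sim2}, \cite{HH}. In our case the cones may be singular, and for $n>3$ we have no useful count of their equations. The main point, proved in section 4, is that each cone can be cut into closed subschemes for which the equations can be counted. They are obtained by keeping the action of the coordinates normal to $\Pi$ fixed up to local isomorphism.

\vskip3mm
{\bf Notations.} We work over $\C$, and topological statements refer to the classical topology. Simply connected includes connected. The reduced support of a sheaf $\kf$ is denoted by $Z(\kf)$. If $d$ and $\chi$ are coprime, $\bku$ is a universal sheaf on $M\times\P_n$ and $p$ is the projection to $M$. The {\bf tautological classes} are the Chern classes of the complexes $Rp_\ast\bku(j)$, $j\in\Z$. We write $G=\GL_{n+1}(\C)$.

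\section{Schemes of sheaves and of pairs}

In order to treat all $\chi$ at once, we add a section to the sheaves. Choose $l$ so large that $H^1(\kf(l))=0$ and $h^0(\kf(l))>d$ for all non-zero semi-stable sheaves $\kf$ of multiplicity $\le d$ and slope $\chi/d$. By a {\bf pair} $(\kf,s)$ we mean a semi-stable sheaf with Hilbert polynomial $dm+\chi$ and a section $s\in H^0(\kf(l))$, $s\ne0$, which comes from no proper subsheaf of the same slope. Pairs have no non-trivial automorphisms.

\begin{theorem}[Le Potier]\label{pairs}
For large $l$ the pairs have a fine projective moduli scheme $\tM$.
\end{theorem}

See \cite{LP2} and \cite{JS}, chapter 12. The construction is by invariant theory and is $G$-equivariant, so that $\tM$ has an equivariant projective embedding. We define $\tN\subset\tY\subset\tU\subset\tM$ by the same conditions on $\kf$ as in the introduction. The support cycle of $\kf$ varies continuously on $M$ and on $\tM$, because its Chow form can be formed in families, see \cite{GIT}, chapter 5.

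\begin{lemma}\label{fib}
The morphism $\tM\to M$ is surjective with connected fibers. If $d$ and $\chi$ are coprime, it is a projective bundle.
\end{lemma}

\begin{proof}
A maximal proper subsheaf of $\kf$ of the same slope is the kernel of a map to one of the stable factors of $\kf$. These kernels form finitely many families of dimension $<d$, and the sections of each have codimension $>d$ in $H^0(\kf(l))$. So the admissible sections form a non-empty open set.

Any $\kf$ degenerates over $\A^1$ to its polystable sheaf $\gr\kf$. The pairs on the members of this family are parametrized by an irreducible variety, which includes all pairs on $\gr\kf$. Hence the fibers are connected. In the coprime case every $s\neq0$ is admissible and $\tM=\P(p_\ast\bku(l))$.
\end{proof}

\begin{sub}\label{spec}\rm{\bf Sheaves as commuting matrices.}\\
We use coordinates $u,v,x,y_1,\dots,y_{n-2}$ such that $\Pi=\{y=0\}$ and $\Lambda=\{u=v=x=0\}$. The complement of $\{u=v=0\}$ is the total space of $(n-1)\ko(1)$ over $\P_1$. By taking direct images, pure one-dimensional sheaves of multiplicity $d$ with support in this complement correspond to vector bundles $\ke$ of rank $d$ on $\P_1$ with commuting homomorphisms
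\[
x,y_1,\dots,y_{n-2}:\ke\to\ke(1).
\]
The same holds for flat families, and $H^i(\kf(l))=H^i(\ke(l))$. We write a pair as $(\ke,x,y,s)$.
\end{sub}

\begin{lemma}\label{planar}
$\tN$ is simply connected.
\end{lemma}

\begin{proof}
The scheme of pairs on $\Pi$ is smooth, because $\mathrm{Ext}^2_\Pi(\kf,\kf)=0$ and $H^1(\kf(l))=0$. It is connected by \cite{LP1} and lemma \ref{fib}, applied on $\Pi$. For a general line bundle on a smooth plane curve, the degrees of the summands of $\ke$ differ by at most one. This is an open condition which determines $\ke$. So $\tN$ is dominated by an open subset of the vector space of all $(x,s)$. A smooth projective unirational variety is simply connected, see \cite{Ser}.
\end{proof}

\begin{theorem}[Markman, Pi--Shen]\label{plane}
Let $d\ge3$ and $\chi$ be coprime. Then $H^\ast(N,\Z)$ is torsion free, even, and generated by the tautological classes. In degrees $\le 2(d-2)$, the ring $H^\ast(N,\Q)$ agrees with the polynomial ring on two generators of degree $2$ and three generators of each degree $4,6,8,\dots$
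\end{theorem}

For proofs, see \cite{Mar} and \cite{PS}. In particular $b_2(N)=2$ and $b_4(N)=6$ for $d\ge4$.

\section{Degeneration to the plane}

Let $t\in\C^\ast$ multiply the coordinates $y_j$ by $t$.

\begin{lemma}\label{retract}
The inclusion $\tY\subset\tU$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $\rho:\tM\to[0,\infty]$ be the maximum of $|y|/|(u,v,x)|$ on $Z(\kf)$. This function is continuous, and $t$ multiplies it by $|t|$. We have $\tY=\{\rho=0\}$ and $\tU=\{\rho<\infty\}$. Scaling by real $t\le1$ shows that each inclusion $\{\rho<\varepsilon\}\subset\tU$ is a weak equivalence. Since $\tM$ is compact, these sets form a basis of neighbourhoods of $\tY$. By triangulation, $\tY$ also has a basis of neighbourhoods of which it is a deformation retract. The lemma follows by comparing the two bases.
\end{proof}

\begin{sub}\label{fixed}\rm{\bf The fixed points.}\\
Let $o\in\tY$ be a fixed point. We choose $u,v,x$ so that the point $u=v=0$ of $\Pi$ is not on its support, and write $o=(\ke_o,x_o,y_o,s_o)$. Because pairs have no automorphisms, the isomorphisms $t\cdot o\cong o$ define an action of $\C^\ast$ on $\ke_o$. Thus
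\[
\ke_o=\bigoplus_a\ke_a,\qquad x_o\ke_a\subset\ke_a(1),\qquad y_{o,j}\ke_a\subset\ke_{a+1}(1),
\]
and $s_o$ is a section of one summand $\ke_c(l)$. We call $a$ the {\bf level}.

Suppose that all $y_{o,j}$ vanish on $\ke_a$, and that there are non-zero levels both $\le a$ and $>a$. Then the sheaf is a direct sum of two subsheaves of the same slope, one of which contains $s_o$. This is excluded. So we may number the non-zero levels by $1,\dots,r$, and for each $a<r$ some $y_{o,j}$ is non-zero on $\ke_a$. We put $d_a=\rk\ke_a$. Note that $r=1$ if and only if $o\in\tN$.
\end{sub}

\begin{sub}\label{cone}\rm{\bf The cones.}\\
Let $R=R(o)$ be the set of points $w\in\tM$ with $\lim_{t\to\infty}t\cdot w=o$. It is closed in any invariant affine neighbourhood of $o$. We give it the usual scheme structure: an $S$-point of $R$ is an equivariant morphism
\[
S\times(\C^\ast\cup\{\infty\})\to\tM
\]
which maps $S\times\{\infty\}$ to $o$. Then $R$ is an affine scheme of finite type, and it is contractible.
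\end{sub}

\begin{lemma}\label{rees}
The $S$-points of $R$ are the isomorphism classes of families $(\ke,x,y,s)$ on $S\times\P_1$, with $x$ and the $y_j$ commuting, together with a filtration by subbundles
\[
\ke=\ke^1\supset\ke^2\supset\dots\supset\ke^{r+1}=0
\]
and identifications $\ke^a/\ke^{a+1}=\ko_S\boxtimes\ke_a$, such that
\[
x\ke^a\subset\ke^a(1),\qquad y_j\ke^a\subset\ke^{a+1}(1),\qquad s\in H^0(\ke^c(l)),
\]
and such that $x,y,s$ induce $x_o,y_o,s_o$ on the graded bundle.
\end{lemma}

\begin{proof}
By theorem \ref{pairs}, an $S$-point of $R$ is an equivariant family of pairs over $S\times(\C^\ast\cup\{\infty\})$ which is constant at $\infty$. The supports avoid $\{u=v=0\}$, as this condition is open and invariant. By the Rees construction, an equivariant vector bundle on $S\times(\C^\ast\cup\{\infty\})\times\P_1$ is a filtered bundle on $S\times\P_1$, and the fiber at $\infty$ is the graded bundle.

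In a local splitting, the component from level $a$ to level $b$ is multiplied by $t^{a-b}$ in the case of $x$, and by $t^{1+a-b}$ in the case of $y_j$. The component of $s$ of level $b$ is multiplied by $t^{c-b}$. So the stated conditions say that the limit exists and equals $o$. Conversely, filtered data as in the lemma are pairs, because being a pair is an open and invariant condition in the Rees family.
\end{proof}

In particular, the $y_j$ are nilpotent on $R$ and the characteristic polynomial of $x$ is constant. So all points of $R$ lie in $\tY$ and have the same support cycle. If $o\in\tN$, then $R=\{o\}$.

\section{The cohomology of the cones}

In this section $o\in\tY\smallsetminus\tN$ is a fixed point, so that $r\ge2$, and $R=R(o)$.

\begin{proposition}\label{key}
$H^i_c(R,A)=0$ for $i<\max(\nu,2)$ and every abelian group $A$.
\end{proposition}

We will use the following standard form of the affine Lefschetz theorem of M.~Artin and H.~Hamm.

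\begin{lemma}\label{artin}
Let $X$ be an affine scheme of finite type. Suppose that near each point it is defined by $b$ equations in a smooth variety of dimension $a$, where $a-b\ge k$. Then $H^i_c(X,K)=0$ for $i<k$ and every field $K$.
\end{lemma}

\begin{proof}
Let $\iota$ be the inclusion of the zero set of one function. The inclusion $j$ of its complement is affine, so $j_!$ is exact for the perverse $t$-structure. Therefore $\iota^\ast[-1]$ preserves ${}^pD^{\ge0}$. Applying this $b$ times, we find $K_X[k]\in{}^pD^{\ge0}$. On an affine scheme such a complex has no compactly supported cohomology in negative degrees. For both facts see \cite{BBD}, section 4.1.
\end{proof}

\begin{sub}\label{loc}\rm{\bf Local equivalence.}\\
Let $D_1=\{u\ne0\}$ and $D_2=\{v\neq0\}$ be the charts of $\P_1$, with coordinates $z_1,z_2$ and intersection $D_{12}$. We call two points of $R$ {\bf locally equivalent} if over each $D_i$ there is an isomorphism of their filtered bundles which is the identity on the graded bundle and commutes with all $y_j$. No condition is imposed on $x$ and $s$.

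For $w=(\ke,x,y,s)\in R$ let $\kn_w$ be the sheaf of endomorphisms $f$ of $\ke$ with
\[
f\ke^a\subset\ke^{a+1}\ \text{ for all } a,\qquad fy_j=y_jf\ \text{ for all }j .
\]
It is a vector bundle of nilpotent algebras on $\P_1$.

We choose bases of the $\ke_a|_{D_i}$. As $R\times D_i$ is affine, the universal filtration of lemma \ref{rees} splits over it. After a choice of splittings, the $y_j$ become strictly block triangular $d\times d$ matrices with entries in $\ko(R)[z_i]$.

Let $\mathfrak n_{i,e}$ be the algebra of strictly block triangular matrices over $\C[z_i]$ whose block from level $a$ to level $b$ has degree $\le e(b-a)$. The unipotent algebraic group
\[
\Gamma_e=(1+\mathfrak n_{1,e})\times(1+\mathfrak n_{2,e})
\]
acts by conjugation on the finite-dimensional space $T_e=\mathfrak n_{1,e}^{\,n-2}\times\mathfrak n_{2,e}^{\,n-2}$. For large $e$ the matrices of the $y_j$ define a morphism $\varphi:R\to T_e$.
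\end{sub}

\begin{lemma}\label{strat}
$R$ has a finite filtration by closed subsets, such that each successive difference admits a morphism to a variety whose non-empty fibers are local equivalence classes.
\end{lemma}

\begin{proof}
Two points are locally equivalent if and only if the equations
\[
(1+f)y_j=y'_j(1+f)
\]
have a strictly block triangular solution $f$ over $\C[z_i]$ for $i=1,2$. This is a linear system of bounded size with coefficients of bounded degree. If it is solvable, it has a solution whose degree is bounded in terms of these data alone, see \cite{Her}. So for large $e$ the classes are the preimages under $\varphi$ of the $\Gamma_e$-orbits.

By Rosenlicht's theorem on generic quotients and Noetherian induction, $T_e$ has a finite filtration by invariant closed subsets whose differences have geometric quotients. We pull it back to $R$.
\end{proof}

\begin{lemma}\label{class}
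Each local equivalence class is the support of a closed subscheme $C\subset R$ with the following property. Near each $w\in C$ it is defined by $b$ equations in a smooth variety of dimension $a$, where $a-b\ge\rk\kn_w$.
\end{lemma}

\begin{proof}
Fix $w=(\ke,x,y,s)$ in the class and write $\kn=\kn_w$. For an affine scheme $S$, let $\kc(S)\subset R(S)$ consist of the families which, over each $S\times D_i$, are isomorphic to the constant family in the sense of \ref{loc}. This functor depends only on the class.

a) We show that $\kc$ is a closed subscheme of $R$. Orbits of unipotent groups on affine varieties are closed, by the theorem of Kostant and Rosenlicht. So the scheme-theoretic preimages
\[
C_e=\varphi^{-1}(\Gamma_e\cdot\varphi(w))
\]
form an increasing sequence of closed subschemes. The map from $\Gamma_e$ to the orbit has a section, being a torsor under a unipotent group over an affine variety. Hence $\kc(S)=\bigcup_eC_e(S)$. It remains to see that a single $e$ suffices for all $S$.

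A member of $\kc(S)$ is obtained by gluing the restrictions of $(\ke,y)$ to $S\times D_1$ and $S\times D_2$ with an element
\[
g\in1+\kn(D_{12})\otimes\ko(S),
\]
and then choosing the homomorphism $x'$ and the section $s'$. Let $\kn^k\subset\kn$ be the ideal of endomorphisms which raise the level by at least $k$. Choose a finite-dimensional subspace $W_k\subset\kn^k(D_{12})$ which maps onto $H^1(\kn^k/\kn^{k+1})$. If the trivializations over the $S\times D_i$ are changed by $1+f_i$ with $f_i\in\kn^k(D_i)\otimes\ko(S)$, then $g$ changes by $f_2-f_1$ modulo $\kn^{k+1}$. By induction on $k$ we can thus achieve
\[
g\in1+\textstyle\sum_kW_k\otimes\ko(S).
\]
Now $x'$ and $s'$ are global sections of vector bundles on $S\times\P_1$, subject to closed conditions. So the triples $(g,x',s')$ with $g$ of this form are parametrized by an affine scheme $S_0$ of finite type. The family over $S_0$ lies in some $C_e(S_0)$, and every member of every $\kc(S)$ is a pullback of it. Therefore $\kc=C_e$, and we call this scheme $C$.

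b) Let $B$ be a local Artin algebra with maximal ideal $\mathfrak m$. A deformation of $w$ in $C$ over $B$ is given by elements
\[
g\in1+\kn(D_{12})\otimes\mathfrak m,\qquad \xi_i\in\kn(1)(D_i)\otimes\mathfrak m,\qquad \sigma_i\in\ke^{c+1}(l)(D_i)\otimes\mathfrak m
\]
which satisfy
\begin{equation}\label{glue}
g(x+\xi_1)g^{-1}=x+\xi_2,\qquad g(s+\sigma_1)=s+\sigma_2,
\end{equation}
up to change of the two trivializations. Indeed, $x$ and its deformation commute with the $y_j$ and agree on the graded bundle, so their difference lies in $\kn(1)$.

Since $[\kn,x]\subset\kn(1)$, we have a complex in degrees $0$ and $1$,
\[
\kk:\quad\kn\longrightarrow\kn(1)\oplus\ke^{c+1}(l),\qquad f\mapsto([f,x],fs).
\]
Linearizing (\ref{glue}) gives $T_wC=\HH^1(\kk)$. Along a small extension of $B$, the elements $g,\xi_i,\sigma_i$ can be lifted arbitrarily. The failure of (\ref{glue}) is then a section of $\kk^1$ over $D_{12}$. Its class in $\HH^2(\kk)$ does not depend on the lifts, and it vanishes exactly if the deformation extends.

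So $\HH^2(\kk)$ is an obstruction space. Therefore the ideal of $C$ in a smooth variety of dimension $a=\dim\HH^1(\kk)$ is generated near $w$ by $b=\dim\HH^2(\kk)$ elements, cf.~\cite{HL}, proposition 2.A.11. Finally
\[
a-b\ge-\chi(\kk)=\rk\kn+\chi(\ke^{c+1}(l))\ge\rk\kn ,
\]
because the graded pieces of $\ke^{c+1}$ are summands of $\ke_o$ and $H^1(\ke_o(l))=0$.
\end{proof}

\begin{lemma}\label{rank}
For every $w\in R$ we have $\rk\kn_w\ge\nu$. If $r\ge3$, then also $\rk\kn_w\ge2$.
\end{lemma}

\begin{proof}
Let $V=V^1\supset\dots\supset V^r$ be the generic fiber of $\ke$, a vector space of dimension $d$ over $K=\C(z_1)$. Put $k=\rk\kn_w$.

If $n=3$, there is only one operator $y$. The commutator with $y$ maps the endomorphisms which raise the level by at least $1$ to those which raise it by at least $2$. Its kernel therefore has dimension
\[
k\ge\sum_{a<r}d_ad_{a+1}\ge\sum_{a<r}(d_a+d_{a+1}-1)\ge d-1 .
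\]

For arbitrary $n$ let $\alpha$ be the dimension of the local algebra $K[y]\subset\mathrm{End}(V)$. Its maximal ideal $(y)$ belongs to the generic fiber of $\kn_w$, so $\alpha\le k+1$. The $K[y]$-module $V'=V/V^r$ needs at least $(d-d_r)/\alpha$ generators. Every composition
\[
V\to V'/(y)V'\to V^r\subset V
\]
with an arbitrary linear map in the middle raises the level, and its product with any $y_j$ is zero in both orders. Hence $k\alpha\ge d_r(d-d_r)\ge d-1$, and so $k(k+1)\ge d-1$.

If $r\ge3$, take an operator $y_j$ which is non-zero from level $1$ to level $2$, and a non-zero map $V/V^2\to V^r$. These are linearly independent, so $k\ge2$.
\end{proof}

\begin{proof}[Proof of proposition \ref{key}]
As $R\Gamma_c(R,\Z)$ is a perfect complex, it suffices to treat coefficients in a field. The classes of lemma \ref{class} are closed in $R$, hence affine. By lemmas \ref{artin}, \ref{class} and \ref{rank}, their compactly supported cohomology vanishes in degrees $<\nu$, and in degrees $<2$ if $r\ge3$. The same then holds for $R$, by lemma \ref{strat}, the Leray spectral sequence with compact supports, and the exact sequences of the filtration.

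It remains to consider degrees $<2$ when $r=2$. In this case the $y_j$ are determined by their graded parts, so $R$ is a single class. Products in $\kn$ vanish and the equations (\ref{glue}) are linear. Thus $R$ is the vector space $\HH^1(\kk)$, whose dimension is at least $\rk\kn=d_1d_2\ge1$.
\end{proof}

\section{The Lefschetz theorem}

For $\gamma\in|\ko_\Pi(d)|$ let $\tN_\gamma\subset\tY_\gamma$ be the sets of pairs in $\tN$ and $\tY$ with support cycle $\gamma$.

\begin{proposition}\label{lef}
For every local system $\kl$ of abelian groups on $\tY$, every $\gamma$ and every $i<\max(\nu,2)$,
\[
H^i(\tY,\tN;\kl)=0\quad\text{ and }\quad H^i(\tY_\gamma,\tN_\gamma;\kl)=0 .
\]
\end{proposition}

\begin{proof}
Since $\tY$ is compact, the first group is $H^i_c(\tY\smallsetminus\tN,\kl)$. Embed $\tM$ equivariantly in a projective space. The limit of a point for $t\to\infty$ is its non-zero component of highest weight, and an upper bound for this weight is a closed condition. So $\tY\smallsetminus\tN$ has a finite filtration by closed subsets, on whose differences the limit is a morphism.

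By the remark after lemma \ref{rees}, the non-empty fibers of these morphisms are the cones $R(o)$ with $o\notin\tN$. They are contractible, so $\kl$ is constant on them. Now proposition \ref{key} and the Leray spectral sequence give the first assertion. The second one follows in the same way, because the support cycle is constant on each cone.
\end{proof}

For a curve $C\subset\P_n$ let
\[
I(C)=\{g\in G\ |\ gC\cap\Lambda\neq\emptyset\}.
\]
This set has complex codimension $2$, and its irreducible components correspond to those of $C$.

\begin{lemma}\label{genpos}
The inclusion $\tU\subset\tM$ is $3$-connected.
\end{lemma}

\begin{proof}
Let $f$ be a map from the $i$-disc to $\tM$ which sends the boundary to $\tU$, where $i\le3$. We may assume that $f$ is semi-algebraic. The set of $(g,z)$ with $g\cdot f(z)\notin\tU$ has real dimension at most $\dim_{\mathbb R}G+i-4$. So for general $g$ close to the identity, $g\cdot f$ has its image in $\tU$. It is homotopic to $f$ through maps which send the boundary to $\tU$.
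\end{proof}

\begin{proof}[Proof of theorem \ref{main}, (1)--(4)]
Let $Y'\to\tY$ be a covering space, and apply proposition \ref{lef} to the direct image of $\Z$. It follows that $Y'$ and the preimage of $\tN$ have the same set of connected components. Hence $\tY$ is connected and $\pi_1(\tN)\to\pi_1(\tY)$ is surjective. By lemmas \ref{planar}, \ref{retract} and \ref{genpos}, the spaces $\tY$, $\tU$ and $\tM$ are simply connected. The map $\tM\to M$ is proper and surjective with connected fibers, so a connected covering of $M$ pulls back to a connected covering of $\tM$. This proves (1).

Let now $d$ and $\chi$ be coprime. Then $\tM\to M$ is a projective bundle. So $N$ and $U$ are simply connected, and $H^i(U,N;K)=0$ for $i<\nu$ and all fields $K$. It follows that $H_i(U,N;\Z)=0$, and by the Hurewicz theorem that $\pi_i(U,N)=0$, for $i<\nu$. In particular $H^i(U,\Z)\to H^i(N,\Z)$ is injective in this range. It is surjective, because the tautological classes of $N$ are restrictions from $M$. So (2) and (3) follow from theorem \ref{plane}. For $d\le2$ they concern degree $0$ only.

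The support map $N\to|\ko_\Pi(d)|$ is proper and surjective, $N$ is irreducible, and the general fiber is a Jacobian. By Zariski's connectedness theorem all $N_\gamma$ are connected. Now (4) follows from proposition \ref{lef}.
\end{proof}

\section{The Betti numbers of the moduli space}

Let $d$ and $\chi$ be coprime. By lemma \ref{genpos} we have $H_i(M,U;\Z)=0$ for $i\le3$. We determine the next group. A priori, every component of $M$ could contribute to it.

\begin{sub}\label{discs}\rm{\bf Normal discs.}\\
Let $\kf\in M$ and let $C$ be an irreducible component of $Z(\kf)$, of multiplicity $\mu(\kf,C)$ in the support cycle. Take a small holomorphic disc $D\subset G$ of dimension $2$, transversal to $I(C)$ at a general point. The map $g\mapsto g\kf$ on $D$ defines a class
\[
\delta(\kf,C)\in H_4(M,U;\Z).
\]
It does not depend on $D$, since $I(C)$ is irreducible. It does not change if $\kf$ and $C$ are translated by an element of $G$.

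If $\kf'$ is close to $\kf$, the map $g\mapsto g\kf'$ on the same disc is homotopic to the given one as a map of pairs. Therefore
\begin{equation}\label{special}
\delta(\kf,C)=\sum_{C'}\bigl(D\cdot I(C')\bigr)\,\delta(\kf',C'),
\end{equation}
where $C'$ runs through the components of $Z(\kf')$.

The perfect complex $Rp_\ast(\bku\otimes^L\ko_{M\times\Lambda})$ is exact on $U$. So its second Chern character is represented by a class $\eta\in H^4(M,U;\Q)$. On $D$ the complex is exact outside the center. The alternating sum of the lengths of its cohomology is the intersection multiplicity of $\kf$ with the map $D\times\Lambda\to\P_n$, $(g,z)\mapsto g^{-1}z$. This map meets $Z(\kf)$ transversally in one general point of $C$. Hence
\begin{equation}\label{eta}
\eta(\delta(\kf,C))=\mu(\kf,C).
\end{equation}
\end{sub}

\begin{lemma}\label{gen}
The classes $\delta(\kf,C)$ generate $H_4(M,U;\Z)$.
\end{lemma}

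\begin{proof}
Represent a class by a semi-algebraic map $f:(X,\partial X)\to(M,U)$ from a finite $4$-dimensional relative cycle. The set
\[
I=\{(g,z)\in G\times X\ |\ g\cdot f(z)\notin U\}
\]
has real codimension $4$ in every fiber over $X$. Outside a subset of smaller dimension, $I$ is a manifold which is submersive over the open $4$-cells of $X$, and its points are smooth points of the fibers $I(Z(f(z)))$.

So for general $g$ close to the identity, $\{g\}\times X$ meets $I$ transversally in finitely many points of this kind. The class of $g\cdot f$ is the sum of the images of small normal discs to $I$ at these points. At such a point $(g,z)$, the normal disc may be replaced, up to sign, by one which lies in $G\times\{z\}$. Its image is one of the classes $\delta(f(z),C)$.
\end{proof}

\begin{proposition}\label{hfour}
$H_4(M,U;\Z)\cong\Z$.
\end{proposition}

\begin{proof}
The sheaves in $N$ whose support cycle is a smooth curve form a connected dense open subset. On this subset $\delta$ is locally constant, because the only coefficient in (\ref{special}) is $1$ by (\ref{eta}). Let $\delta_0$ be its value. It has infinite order by (\ref{eta}). In view of lemma \ref{gen} it suffices to show that
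\[
\delta(\kf,C)=\mu(\kf,C)\,\delta_0\quad\text{ for all }\kf\text{ and }C.
\]

a) If $\kf\in N$, choose $\kf'$ in the above open subset. By (\ref{special}) the class $\delta(\kf,C)$ is a multiple of $\delta_0$, and (\ref{eta}) gives the factor.

b) If $\kf\in Y_\gamma$, one disc $D$ serves for all sheaves in $Y_\gamma$. This space is connected and meets $N$, by part (4) of the theorem. So the formula follows from a).

c) Let $\kf$ be arbitrary. After a general translation, $\kf\in U$ and the projection from $\Lambda$ maps the components $C_i$ of $Z(\kf)$ birationally onto distinct curves $\bar C_i\subset\Pi$. The limit $\kf_0=\lim_{t\to0}t\kf$ lies in $Y$, and $\mu(\kf_0,\bar C_i)=\mu(\kf,C_i)$. For small $t$, the only component of $Z(t\kf)$ which passes near a given general point of $\bar C_i$ is $tC_i$. By (\ref{special}), the class $\delta(\kf_0,\bar C_i)$ is therefore a multiple of $\delta(t\kf,tC_i)=\delta(\kf,C_i)$. The factor is $1$ by (\ref{eta}), and we conclude by b).
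\end{proof}

\begin{proof}[Proof of theorem \ref{main}, (5)]
The assumption on $d$ means that $\nu\ge5$. By (3), the groups $H^i(U,\Z)$, $i\le4$, are $\Z,0,\Z^2,0,\Z^6$, and they are generated by restrictions of tautological classes of $M$. By lemma \ref{genpos} and proposition \ref{hfour}, the groups $H^i(M,U;\Z)$ vanish for $i\le3$, and $H^4(M,U;\Z)=\Z$. So $H^i(M,\Z)=H^i(U,\Z)$ for $i\le3$, and there is an exact sequence
\[
0\to\Z\to H^4(M,\Z)\to\Z^6\to0 .
\]
Over $\Q$ its first term is spanned by the image of $\eta$. By the Koszul resolution of $\ko_\Lambda$, this image is a linear combination of the classes $\ch_2(Rp_\ast\bku(j))$, $-3\le j\le0$.
\end{proof}

\end{document}
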